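\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb,tikz,fullpage}
\renewenvironment{proof}{\noindent{\bf Proof:}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}

\begin{document}
\title{On the Edge-Length Ratio of Planar Graphs with Small Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The planar edge-length ratio of a planar graph is the infimum, over its planar straight-line drawings, of the length of the longest edge divided by the length of the shortest one. Borrazzo and Frati showed that this ratio can be linear in the number $n$ of vertices, and asked whether it is sub-linear for cubic graphs.

We determine its worst-case behavior for every bound on the degree. We prove that there are $4$-regular planar graphs whose planar edge-length ratio is in $\Omega(n)$. The degree cannot be lowered: every planar graph with maximum degree $3$ has planar edge-length ratio at most $2$, and this constant is optimal.
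\end{abstract}

\section{Introduction}\label{se:introduction}

A drawing that mixes very long and very short edges is hard to read, and keeping the edge lengths uniform is one of the classical aesthetic criteria of graph drawing~\cite{dett}. The \emph{edge-length ratio} $\rho(\Gamma)$ of a straight-line drawing $\Gamma$ is the length of its longest edge divided by the length of its shortest edge. The \emph{planar edge-length ratio} $\rho(G)$ of a planar graph $G$ is the infimum of $\rho(\Gamma)$ over the planar straight-line drawings $\Gamma$ of $G$.

On the algorithmic side, recognizing the graphs that have a planar drawing with ratio $1$ is NP-hard~\cite{cdr,ew}. On the combinatorial side, Lazard, Lenhart, and Liotta~\cite{lll} established a tight bound of $2$ for outerplanar graphs. Grid drawings~\cite{fpp,schnyder} give $\rho(G)\in O(n)$ for every $n$-vertex planar graph, and Borrazzo and Frati~\cite{bf} proved a matching $\Omega(n)$ lower bound. They also showed that bipartite planar graphs have drawings with ratio arbitrarily close to $1$, and gave an $O(n^{0.695})$ bound for $2$-trees. The latter was lowered to $O(\sqrt n)$ by Bekos et al.~\cite{bekos} and then to $O(\log n)$ by Sabaei, Emami, and Tousinejad~\cite{set}, which matches the lower bound of Bla\v{z}ej, Fiala, and Liotta~\cite{bfl}. Di Giacomo et al.~\cite{dg} proved that the ratio is unbounded for $2$-outerplanar graphs, even if only adjacent edges are compared, and that it is at most $3$ for Halin graphs.

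This paper concerns the role of the degree. In the lower-bound graphs of~\cite{bf}, all but a constant number of vertices have degree $6$, and Borrazzo and Frati asked whether cubic planar graphs have sub-linear planar edge-length ratio. To our knowledge, no bound better than $O(n)$ was known for them, and no unbounded lower bound was known for maximum degree $4$. We prove two results.

First, we strengthen the linear lower bound of~\cite{bf} by showing that it holds for $4$-regular planar graphs (Theorem~\ref{th:lower}). As in~\cite{bf}, we force a long sequence of nested cycles to grow at a constant rate. Nesting alone does not suffice, since the nested-triangle graph has maximum degree $4$ and can be drawn with ratio arbitrarily close to $1$~\cite{bf}. We show that, if two nested cycles have almost the same width, then they are joined by two disjoint paths made of diagonals of faces. We then construct a $4$-regular graph in which such paths do not exist, whatever the embedding.

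Second, we answer the question on cubic graphs. Every planar graph with maximum degree at most $3$ has planar edge-length ratio at most $2$ (Theorem~\ref{th:upper}), and no smaller constant works, even for $3$-connected cubic graphs (Theorem~\ref{th:tight}).

Denote by $\rho_\Delta(n)$ the largest planar edge-length ratio of an $n$-vertex planar graph with maximum degree at most $\Delta$. Paths and cycles can be drawn with unit edges, and adding isolated vertices does not change the ratio. Hence our results cover the whole range of degrees:
\[
\rho_\Delta(n)=1 \ \text{ for } \Delta\in\{1,2\},\qquad
2-O\Big(\frac{\log^4 n}{n^2}\Big)\le \rho_3(n)\le 2,\qquad
\rho_\Delta(n)\in\Theta(n) \ \text{ for } \Delta\ge 4.
\]

Section~\ref{se:preliminaries} fixes the terminology and states the known results we use. Section~\ref{se:lower} deals with $4$-regular graphs and Section~\ref{se:upper} with graphs of maximum degree $3$. Section~\ref{se:conclusions} lists some open problems.

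\section{Definitions and Preliminaries}\label{se:preliminaries}

All graphs are finite and simple. A graph is \emph{subcubic} if its maximum degree is at most $3$. For a set $S$ of vertices of $G$, we write $G[S]$ for the subgraph induced by $S$. We denote a cycle, and a face bounded by it, by listing its vertices in order. When the choice of the outer face is irrelevant, we regard a planar drawing as a drawing on the sphere.

We use the following standard facts; see~\cite{mt}. In a planar drawing of a $2$-connected graph, every face is bounded by a cycle. If the graph has at least four vertices and any two of these cycles are disjoint, share just one vertex, or share just one edge and its ends, then the graph is $3$-connected. By Whitney's theorem, a $3$-connected planar graph has the same facial cycles in all its planar drawings.

We also use Brooks' theorem~\cite{brooks}, by which every connected subcubic graph other than $K_4$ is $3$-colorable, and the following result.

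\begin{lemma}[Pach and T\'oth~\cite{pt}]\label{le:straighten}
Suppose that a graph has a planar drawing in which the vertices have distinct $y$-coordinates and every edge is a strictly $y$-monotone curve. Then it has a planar straight-line drawing in which every vertex keeps its $y$-coordinate.
\end{lemma}

\section{A Lower Bound for $\bf 4$-Regular Planar Graphs}\label{se:lower}

In this section we prove the following.

\begin{theorem}\label{th:lower}
For every $n=21k+6$ with $k\ge 1$, there is a $2$-connected $4$-regular planar graph $G_k$ with $n$ vertices such that $\rho(G_k)\ge (k-1)/368\in\Omega(n)$.
\end{theorem}

The graph $G_k$ is a chain of copies of two graphs $O$ and $H$. The graph $O$ is the octahedron. It consists of a cycle $pqq'p'$ and of two vertices $s$ and $t$ adjacent to all the vertices of this cycle. The graph $H$ has the $15$ vertices $u_0,\dots,u_6,v_0,\dots,v_6,x$ and the following $30$ edges:
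\begin{itemize}
\item $u_ju_l$ and $v_jv_l$, for all $0\le j<l\le 5$ with $l-j\le 2$;
\item $u_5u_6$, $u_6u_0$, $v_5v_6$, and $v_6v_0$;
\item $xu_4$, $xu_6$, $xv_5$, $xv_6$, $u_6v_6$, and $u_0v_1$; and
\item $u_1u_5$ and $v_0v_4$.
\end{itemize}
The graph $H$ is $4$-regular and planar; Figure~\ref{fig:annulus} shows all of it except for the last two edges. Twelve of its faces are triangles, namely $u_ju_{j+1}u_{j+2}$ and $v_jv_{j+1}v_{j+2}$ for $j=0,\dots,3$, together with $u_1u_3u_5$, $v_0v_2v_4$, $xu_6v_6$, and $xv_5v_6$. The other five faces are
\[
u_5u_6u_0u_1,\qquad u_4u_5u_6x,\qquad u_0u_6v_6v_0v_1,\qquad u_0u_2u_4xv_5v_3v_1,\qquad v_0v_6v_5v_4.
\]
These five cycles are chordless, and any two of them meet in at most a vertex or an edge. Since they are chordless, a triangle also meets any other face in at most a vertex or an edge. Hence $H$ is $3$-connected, and so is $O$.

To \emph{glue} two disjoint graphs along edges $ab$ and $a'b'$ means to replace these two edges with $aa'$ and $bb'$. Gluing preserves degrees, planarity, and $2$-connectivity. Take copies $O_1,\dots,O_{k+1}$ of $O$ and $H_1,\dots,H_k$ of $H$. For $i=1,\dots,k$, glue $O_i$ and $H_i$ along $p'q'$ and $u_5u_1$, and glue $H_i$ and $O_{i+1}$ along $v_0v_4$ and $pq$. The result is $G_k$. Let $C_i$ be the cycle $sptq$ of $O_i$. Whenever $i$ is fixed, we use plain names for the vertices of $O_i$ and $H_i$, and we write $\bar s,\bar p,\bar t,\bar q$ for the vertices of $C_{i+1}$.

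\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=1.05]
\begin{scope}[every node/.style={circle,draw,fill=white,inner sep=0pt,minimum size=5.5mm,font=\small}]
\foreach \r/\y in {T/4.4,B/0}{
 \node (p\r) at (0,\y) {$p$};      \node (P\r) at (1.6,\y) {$p'$};
 \node (u5\r) at (3.2,\y) {$u_5$}; \node (u6\r) at (5.7,\y) {$u_6$};
 \node (v6\r) at (7.7,\y) {$v_6$}; \node (v0\r) at (9.8,\y) {$v_0$};
 \node (r\r) at (11.8,\y) {$\bar p$};
 \draw (p\r)--(P\r)--(u5\r)--(u6\r)--(v6\r)--(v0\r)--(r\r);}
\node (s) at (0,3.3) {$s$}; \node (q) at (0,2.2) {$q$}; \node (t) at (0,1.1) {$t$};
\node (Q) at (1.6,2.2) {$q'$};
\node (u0) at (5.7,3.3) {$u_0$}; \node (u1) at (3.2,2.4) {$u_1$};
\node (u2) at (4.7,2.1) {$u_2$}; \node (u3) at (3.2,1.2) {$u_3$};
\node (u4) at (4.7,1) {$u_4$};   \node (x) at (6.7,1) {$x$};
\node (v1) at (8.3,3.3) {$v_1$}; \node (v2) at (9.8,3.1) {$v_2$};
\node (v3) at (8.3,2.15) {$v_3$};\node (v4) at (9.8,2) {$v_4$};
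\node (v5) at (8.3,1) {$v_5$};
\node (tb) at (11.8,3.3) {$\bar t$}; \node (qb) at (11.8,2.2) {$\bar q$};
\node (sb) at (11.8,1.1) {$\bar s$};
\end{scope}
\draw[very thick] (pT)--(s)--(q)--(t)--(pB) (rT)--(tb)--(qb)--(sb)--(rB);
\draw (PT)--(s)--(Q)--(t)--(PB) (q)--(Q)--(u1);
\draw (u6T)--(u0)--(u1)--(u2)--(u3)--(u4)--(u5B)--(u3)--(u1) (u0)--(u2)--(u4)--(x);
\draw (u6B)--(x)--(v6B)--(v5)--(x) (u0)--(v1);
\draw (v0T)--(v1)--(v2)--(v3)--(v4)--(v5)--(v3)--(v1) (v0T)--(v2)--(v4)--(qb);
\draw[dashed] (u5B)--(x) (u0)--(v0T);
\node at (2,1.1) {$f_0$};   \node at (3,3.4) {$f_1$};   \node at (5.1,0.26) {$f_2$};
\node at (6.5,4) {$f_3$};   \node at (6.6,2.2) {$f_4$};
\node at (10.2,0.9) {$f_5$};\node at (10.8,3.2) {$f_6$};
\end{tikzpicture}
\caption{The annulus $A_i$, cut open; the top and bottom paths are identified. The cycles $C_i$ and $C_{i+1}$ are thick. The dashed segments are not edges, but the diagonals found in the proof of Lemma~\ref{le:lanes}.}
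\label{fig:annulus}
\end{figure}

\begin{lemma}\label{le:faces}
In every planar drawing of $G_k$, regarded on the sphere, $C_i$ and $C_{i+1}$ bound a closed annulus $A_i$, and $A_1,\dots,A_k$ have disjoint interiors. The annulus $A_i$ contains $46$ edges. Up to exchanging $s$ with $t$ and $\bar s$ with $\bar t$, its nontriangular faces are
\begin{gather*}
f_0=u_5u_3u_1q'tp',\qquad f_1=u_5u_6u_0u_1q'sp',\qquad f_2=u_4u_5u_6x,\qquad f_3=u_0u_6v_6v_0v_1,\\
f_4=u_0u_2u_4xv_5v_3v_1,\qquad f_5=v_0v_6v_5v_4\bar q\bar s\bar p,\qquad f_6=v_0v_2v_4\bar q\bar t\bar p.
\end{gather*}
\end{lemma}

\begin{proof}
Consider a planar drawing of a graph obtained by gluing two $2$-connected graphs along $ab$ and $a'b'$. The edges $aa'$ and $bb'$ form a minimal edge cut, so some simple closed curve crosses each of them once and avoids the rest of the drawing. Replacing one side of the curve with an arc gives a drawing of the graph on the other side. Thus the faces of the glued graph are the faces of the two parts that are not incident to $ab$ or $a'b'$, plus two faces, each of which joins a face incident to $ab$ with a face incident to $a'b'$.

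Apply this to all the gluings in $G_k$. The faces of $O$ and $H$ are fixed by Whitney's theorem, and none of them is incident to two edges along which we glue. The faces $sp'q'$ and $tp'q'$ of $O_i$ are joined with $u_5u_6u_0u_1$ and $u_5u_3u_1$, in some order, and this gives $f_1$ and $f_0$. In the same way we get $f_5$ and $f_6$. In $O$, the cycle $sptq$ separates the edge $pq$ from $p'$ and $q'$, hence $C_i$ separates the earlier copies in the chain from the later ones. Finally, $A_i$ contains $10$ edges of $O_i$, $28$ edges of $H_i$, the $4$ edges of $C_{i+1}$, and $4$ edges created by gluing.
\end{proof}

Fix a planar straight-line drawing $\Gamma$ of $G_k$. Its internal faces are simple polygons. Triangulate each of them by noncrossing straight-line segments between its vertices, which we call \emph{diagonals}. Two diagonals of a face cannot have ends that alternate along its boundary, as they would cross.

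Suppose that $A_i$ does not contain the outer face. A \emph{lane} of $A_i$ is a path between a vertex of $C_i$ and a vertex of $C_{i+1}$ that consists of diagonals of faces of $A_i$, and such that no edge of $A_i$ joins two of its vertices. The next lemma is the reason for our choice of $H$.

\begin{lemma}\label{le:lanes}
The annulus $A_i$ does not have two vertex-disjoint lanes.
\end{lemma}

\begin{proof}
Suppose that it does. The faces of $A_i$ incident to $p$ or $q$ are triangles, hence one lane starts at $s$ and the other at $t$. Since $p'$ and $q'$ are adjacent to both $s$ and $t$, they are in neither lane. We say that a diagonal \emph{leaves} a set if exactly one of its ends is in the set. If a set contains one of $C_i$ and $C_{i+1}$ and is disjoint from the other, then each lane has a diagonal leaving it. We use this three times.

First, let $X=V(C_i)\cup\{p',q',u_1,u_3,u_5\}$. Among $f_0,\dots,f_6$, only $f_1$ and $f_2$ have vertices both in $X$ and outside $X$. A diagonal of a lane that leaves $X$ is therefore $u_5x$, in $f_2$, or one of
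\[
su_0,\qquad su_6,\qquad u_5u_0,\qquad u_1u_6,
\]
in $f_1$. Any two of the last four share an end or cross. Hence one of the lanes, say $R$, contains $u_5x$. Let $R'$ be the other lane.

Second, let $Y=V(C_{i+1})\cup\{v_0,v_2,v_4,v_5,v_6\}$. A diagonal leaving $Y$ lies in $f_3$ or $f_4$, and its end in $Y$ is $v_0$, $v_5$, or $v_6$. Since $R$ contains $x$, it contains none of $v_5$, $v_6$, and $u_6$. The only possible diagonals of $f_3$ at $v_0$ are $u_0v_0$ and $u_6v_0$. Hence $R$ contains $u_0v_0$.

Third, consider a diagonal of $R'$ that leaves $X\cup\{u_6\}$. It lies in $f_1$, $f_2$, or $f_3$. In $f_1$, it would end at $u_0$, which is in $R$. In $f_2$, it would be $u_5x$, which is in $R$, or $u_6u_4$, which crosses $u_5x$. In $f_3$, it would be $u_6v_0$, which has an end in $R$, or $u_6v_1$, which crosses $u_0v_0$. Each case is a contradiction.
\end{proof}

We now turn this obstruction into growth. For a unit vector $\theta$, the \emph{height} of a point $z$ is $h(z)=\langle z,\theta\rangle$. The \emph{width} of a cycle $C$ is $w_\theta(C)=\max_C h-\min_C h$. Let $m_i(\theta)$ be the minimum of $|h(a)-h(b)|$ over the edges $ab$ of $A_i$.

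\begin{lemma}\label{le:width}
Suppose that $A_i$ does not contain the outer face. Let $\{C,C'\}=\{C_i,C_{i+1}\}$, where $C'$ lies inside $C$. Then $w_\theta(C)\ge w_\theta(C')+m_i(\theta)$, for every $\theta$.
\end{lemma}

\begin{proof}
Write $m=m_i(\theta)$ and suppose that the inequality fails. The heights attained on $C'$ are also attained on $C$, hence
\[
0\le \max\nolimits_C h-\max\nolimits_{C'}h<m \qquad\text{and}\qquad 0\le\min\nolimits_{C'}h-\min\nolimits_C h<m.
\]
Every vertex strictly inside $C$ is surrounded by triangles, so an edge or a diagonal joins it to a strictly higher vertex. Start at a highest vertex of $C'$ and move in this way until $C$ is reached. Except for its first point, the resulting path is higher than every point of $C'$, so it lies in $A_i$. The heights of its vertices differ by less than $m$, so no edge of $A_i$ joins two of them. In particular, the path consists of diagonals, and it is a lane.

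Descending from a lowest vertex of $C'$ gives a second lane. The two lanes are vertex-disjoint, because $w_\theta(C')\ge m>0$. This contradicts Lemma~\ref{le:lanes}.
\end{proof}

To finish the proof of Theorem~\ref{th:lower}, scale $\Gamma$ so that its shortest edge has length $1$, and let $L$ be the length of its longest edge. Choose $\theta$ uniformly at random. For $0\le\delta\le 1$, the ends of a given edge differ in height by less than $\delta$ with probability at most $\frac{2}{\pi}\arcsin\delta\le\delta$. Since $A_i$ has $46$ edges,
\[
\mathbb E[m_i(\theta)]\ \ge\ \int_0^{1/46}(1-46\delta)\,d\delta\ =\ \frac1{92}.
\]
The outer face lies in at most one annulus. The remaining annuli form at most two sequences of consecutive nested annuli, one of which has at least $(k-1)/2$ members. Let $C$ be the outermost cycle of this sequence. Summing the inequalities of Lemma~\ref{le:width} along the sequence and taking expectations gives $\mathbb E[w_\theta(C)]\ge (k-1)/184$. As $C$ has four edges, $w_\theta(C)\le 2L$ for every $\theta$. Therefore $L\ge(k-1)/368$, and Theorem~\ref{th:lower} follows.

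\section{A Tight Upper Bound for Subcubic Planar Graphs}\label{se:upper}

We now show that the degree in Theorem~\ref{th:lower} is the smallest possible.

\begin{theorem}\label{th:upper}
For every $\epsilon>0$, every subcubic planar graph $G$ with at least one edge has a planar straight-line drawing with edge-length ratio smaller than $2+\epsilon$. Hence $\rho(G)\le 2$.
\end{theorem}

We draw the connected components side by side, each scaled so that its shortest edge has length $1$. An equilateral triangle with its center is a drawing of $K_4$ with ratio $\sqrt3$. We can thus assume that $G$ is connected, has an edge, and is not $K_4$. Fix a planar drawing of $G$ on the sphere.

The plan is to choose a suitable $3$-coloring of $G$ (Section~\ref{se:coloring}) and to place its classes at heights close to $1$, $0$, and $-1$ (Section~\ref{se:drawing}). Section~\ref{se:tight} shows that the constant $2$ is optimal.

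\subsection{Choosing a Coloring}\label{se:coloring}

By Brooks' theorem, $V(G)$ can be partitioned into three independent sets $T$, $M$, and $B$ (top, middle, and bottom), some of which may be empty. We call such a coloring \emph{minimum} if $|M|$ is as small as possible. In a minimum coloring, every vertex of $M$ has a neighbor in $T$ and a neighbor in $B$, as otherwise it could be moved out of $M$. A cycle is \emph{flat} if it avoids $T$ or avoids $B$. We begin with a Kempe-chain argument.

\begin{lemma}\label{le:kempe}
In a minimum coloring, let $Z$ be a connected component of $G[T\cup M]$ that contains a cycle. Then $Z$ is a cycle, and each of its vertices has a neighbor in $B$. The same holds with $T$ and $B$ exchanged.
\end{lemma}

\begin{proof}
Each vertex of $M$ has a neighbor in $B$, hence at most two neighbors in $T$. Thus $|V(Z)|\le|E(Z)|\le 2|M\cap V(Z)|$, which gives $|T\cap V(Z)|\le|M\cap V(Z)|$. Exchanging the colors $T$ and $M$ on $Z$ therefore yields another minimum coloring. It follows that the vertices of $T\cap V(Z)$ have a neighbor in $B$ as well. So $Z$ is connected, has maximum degree at most $2$, and contains a cycle, which means that it is a cycle.
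\end{proof}

\begin{lemma}\label{le:flat}
There is a minimum coloring in which every flat cycle bounds a face.
\end{lemma}

\begin{proof}
Take a minimum coloring with the fewest flat cycles. Let $K$ be a flat cycle, say one that avoids $B$. By Lemma~\ref{le:kempe}, each vertex of $K$ has a third neighbor, which is in $B$ and hence not on $K$. If all these neighbors are on the same side of $K$, then the other side is a face, since $G$ is connected.

Suppose that they occur on both sides, which we call inner and outer. Partition $V(K)$ into \emph{runs}, that is, maximal paths of $K$ whose vertices have their third neighbors on the same side. Inner and outer runs alternate along $K$. Recolor $G$ as follows.
\begin{itemize}
\item Exchange $T$ and $B$ on the vertices strictly on the inner side. The third neighbors of the inner runs are now in $T$, while those of the outer runs are still in $B$.
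\item Traversing $K$ in a fixed direction, color each outer run $T,M,T,M,\dots$ and each inner run $B,M,B,M,\dots$
\end{itemize}
The new coloring is proper; in particular, the color of the first vertex of a run does not occur in the preceding run. Half of the vertices of $K$ were in $M$, and now a run with $r$ vertices has $\lfloor r/2\rfloor$ vertices in $M$. By minimality, every run has an even number of vertices and the new coloring is minimum. From now on we refer to the new coloring.

The last vertex of an outer run is in $M$, and both its successor on $K$ and its third neighbor are in $B$. So it has degree $1$ in $G[T\cup M]$. By Lemma~\ref{le:kempe}, the component of $G[T\cup M]$ that contains the run has no cycle. Hence no flat cycle passes through a vertex of $T$ on $K$. By symmetry, no flat cycle passes through a vertex of $B$ on $K$.

As $G$ is subcubic, a cycle that meets $K$ contains an edge of $K$, and thus a vertex of $K$ that is not in $M$. Consequently, every flat cycle is disjoint from $K$. It then lies on one side of $K$, so it was flat before the recoloring. Since $K$ is no longer flat, the number of flat cycles has decreased, a contradiction.
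\end{proof}

\subsection{Constructing the Drawing}\label{se:drawing}

Fix a coloring as in Lemma~\ref{le:flat}. We first separate $T$ from $B$ by a curve. The curve is essentially a noncrossing Euler tour in the dual of a cut, an idea used by Biedl, Kaufmann, and Mutzel~\cite{bkm} to draw vertex bipartitions.

\begin{lemma}\label{le:curve}
There is a simple closed curve $\gamma$ that has $T$ on one side and $B$ on the other, passes through every vertex of $M$, crosses every edge between $T$ and $B$ exactly once, and meets the drawing nowhere else.
\end{lemma}

\begin{proof}
Let $U$ consist of $T$ and of the vertices of $M$ that have two neighbors in $T$. Let $D$ be the set of edges with exactly one end in $U$. Then $D$ contains all the edges between $T$ and $B$, and each vertex of $M$ is incident to exactly one edge of $D$. In particular, $D\neq\emptyset$.

A cycle of $G-D$ lies in $U\subseteq T\cup M$ or in $V(G)\setminus U\subseteq B\cup M$. It is therefore flat and bounds a face of $G$, so it does not separate two edges of $D$. Hence all the edges of $D$ lie in the same face of $G-D$. It follows that any two edges of $D$ are linked by a sequence of edges of $D$ in which consecutive edges are incident to a common face of $G$.

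The boundary walk of each face of $G$ traverses edges of $D$ an even number of times. Pair up the midpoints of these occurrences by disjoint arcs inside the face. The arcs form disjoint simple closed curves which, together, cross each edge of $D$ once. Choose the arcs so that the number of curves is minimum. If there is more than one curve then, by the previous paragraph, some face contains arcs of different curves. The arcs cut this face into regions, and one of these regions is bounded by arcs of two different curves. Reconnecting two such arcs across the region merges the two curves, which contradicts the minimality.

So there is a single curve, and it separates $U$ from $V(G)\setminus U$, since $G$ is connected. For each $v\in M$, push the curve along the edge of $D$ incident to $v$ until it passes through $v$. These edges are distinct, because $M$ is independent. The resulting curve is $\gamma$.
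\end{proof}

Fix $0<\eta<1/4$. Remove from the sphere a point of $\gamma$ that is not on the drawing, and map the rest homeomorphically to the plane, so that $\gamma$ becomes the $x$-axis and $T$ lies above it. We can assume that the edges are polygonal. After a vertical stretching, we can also assume that every vertex or bend in the strip $|y|\le 1/2$ is on the $x$-axis. We keep the drawing inside this strip and redraw the rest.

Above the strip, the drawing consists of pairwise disjoint stars, one centered at each vertex of $T$. Each star ends at one, two, or three \emph{feet} on the line $y=1/2$. The \emph{base} of a star is the smallest interval that contains its feet. By planarity, either two stars have disjoint bases, or the base of one lies strictly between two consecutive feet of the other.

Assign distinct heights in $(1,1+\eta)$ to the vertices of $T$, so that a star with a longer base gets a larger height. Place each center at its height, directly above its leftmost foot. From each foot, draw a vertical segment up to a height that is smaller than that of the center and larger than all the smaller assigned heights, and then a segment to the center.

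The new stars are pairwise disjoint. Indeed, each star lies directly above its base. Further, if the base of a star $S$ lies between two consecutive feet of a star $S'$, then $S$ avoids the vertical segments of $S'$ and is lower than the other segments of $S'$.

Redraw the part below the strip symmetrically, with the vertices of $B$ at distinct heights in $(-1-\eta,-1)$. Every edge is now a strictly $y$-monotone polygonal curve. This property and planarity survive a small perturbation that gives the vertices of $M$ distinct heights in $(-\eta,\eta)$.

Apply Lemma~\ref{le:straighten}, and then compress the drawing horizontally until its width is at most $\eta$. This last step, which turns bounds on heights into bounds on lengths, is also used in~\cite{dg,set}. The ends of each edge are in different color classes, so their heights differ by at least $1-\eta$ and at most $2+2\eta$. The edge-length ratio is thus at most $(2+3\eta)/(1-\eta)$, which is smaller than $2+\epsilon$ if $\eta$ is small enough. This proves Theorem~\ref{th:upper}.

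\subsection{Tightness}\label{se:tight}

For the matching lower bound we adapt the area argument that Lazard et al.~\cite{lll} used for outerplanar graphs.

\begin{theorem}\label{th:tight}
For every $n=9\cdot 2^d-6$ with $d\ge1$, there is a $3$-connected cubic planar graph with $n$ vertices whose planar edge-length ratio is at least $2-O(\log^4 n/n^2)$.
\end{theorem}

\begin{proof}
Take the tree in which every nonleaf vertex has degree $3$ and every leaf is at distance $d$ from a central vertex. Draw it in the plane and join its leaves by a cycle, in their circular order. This gives a cubic Halin graph with $N=3\cdot2^d-2$ vertices. Replace each vertex with a triangle, whose vertices take over one incident edge each. The resulting graph is cubic, planar, and $3$-connected, and it has $n=3N$ vertices. All of them are within distance $2d+1$ of any fixed vertex of the central triangle.

Consider a planar straight-line drawing with edge lengths in $[1,L]$, where $L<2$. It lies in a disk of radius $2(2d+1)$. By Whitney's theorem, the $N$ triangles bound faces, and at least $N-1$ of these faces are internal. Hence one of the triangles has area $\alpha\le 4\pi(2d+1)^2/(N-1)$. If $a\le b\le c$ are its side lengths, then Heron's formula gives
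\[
16\alpha^2=(a+b+c)(b+c-a)(a+c-b)(a+b-c)\ \ge\ 3\cdot1\cdot1\cdot(2-L).
\]
Therefore $2-L\le 16\alpha^2/3\in O(\log^4 n/n^2)$.
\end{proof}

\section{Conclusions and Open Problems}\label{se:conclusions}

We have shown that the worst-case planar edge-length ratio has a sharp threshold in the maximum degree: its supremum is exactly $2$ for degree $3$, while it is linear in the number of vertices from degree $4$ on. We close with three questions.

\begin{itemize}
\item Does the linear lower bound hold for $3$-connected planar graphs with maximum degree $4$? Our graphs have cuts with two edges, and the proof of Lemma~\ref{le:lanes} relies on them.
\item Is the planar edge-length ratio of triangle-free planar graphs bounded? This is the case for bipartite graphs~\cite{bf}, whereas most faces of the graphs in Theorem~\ref{th:lower} are triangles.
\item What is the leading constant of $\rho_\Delta(n)$ for $\Delta\ge 4$? We did not optimize the constant in Theorem~\ref{th:lower}, which is smaller than the one that follows from~\cite{bf} for graphs of larger degree.
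\end{itemize}

\end{document}
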